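\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1.35in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\vp}{\varphi}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks[4]

\begin{document}

\title{Traveling bores beyond Whitham's highest cusped wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the traveling waves of the Whitham equation continue past
the highest cusped wave. A connected family of bores, that is, of
traveling entropy solutions with shocks, emanates from a highest
solitary wave and attains every larger speed. For speeds above~2 we show
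that the bore is unique and describe its profile. Strong bores are
asymptotically stable and give the long-time behavior of the Riemann
problem with a large jump.
\end{abstract}

\maketitle

\section{Introduction}

The Whitham equation~\cite{Whitham} couples the nonlinearity of shallow
water theory with the exact phase velocity of linear gravity waves:
\begin{equation}\label{W}
\partial_t v+\partial_x(Lv+v^2)=0\,,\qquad
\widehat{Lf}(\xi):=m(\xi)\widehat f(\xi)\,,\qquad
m(\xi):=\Big(\frac{\tanh\xi}{\xi}\Big)^{1/2}.
\end{equation}
It was designed to retain the singular phenomena that the KdV equation
smooths out, and two of them have been established. Steep waves
break~\cite{Hur}, and traveling waves peak. More precisely, the profile
of a wave $v=\vp(x-\mu t)$ satisfies
\begin{equation}\label{TW}
L\vp-\mu\vp+\vp^2=0\,,
\end{equation}
and the branches of smooth solutions of~\eqref{TW} lead to a
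\emph{highest wave}, which has a cusp at the height~$\mu/2$. This was
proved by Ehrnstr\"om and Wahl\'en~\cite{EW} for periodic waves and by
Truong, Wahl\'en and Wheeler~\cite{TWW} for solitary waves (see
also~\cite{ENW}). Enciso, G\'omez-Serrano and Vergara~\cite{EGV}
constructed a convex periodic highest wave with the conjectured behavior
$\frac\mu2-\sqrt{\pi/8}\,|x|^{1/2}$ at the crest, and the asymptotics
of general highest waves are studied in~\cite{EMV,Lien}.

All these traveling waves satisfy $\vp\leq\mu/2$, which forces the speed
of a solitary wave to be less than~2. In a real channel, a stronger
disturbance advances into still water as a \emph{bore}, a steady
transition that raises the water level and loses energy~\cite{BL}.
Whitham discusses bores immediately after breaking and
peaking~\cite[\S\S13.14--13.15]{Whitham2}, but he models them by adding
viscosity to the KdV equation (see also~\cite{BS}). Since~\eqref{W} lets
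waves break, one may ask whether it has bores without any added
dissipation, how they are related to the highest wave, and whether they
are seen in the evolution. Discontinuous traveling waves are known for
the Fornberg--Whitham equation~\cite{FS,Hormann}, where the kernel is an
exponential and the profile equation is a planar ODE. To our knowledge,
none were known for the Whitham equation.

In this paper we answer these three questions. Let us first fix the class
of solutions. Equation~\eqref{TW} can be written as
\begin{equation}\label{branches}
\vp=\frac\mu2\pm g\,,\qquad g:=\Big(\frac{\mu^2}4-L\vp\Big)^{1/2},
\end{equation}
and $g$ is continuous whenever $\vp$ is bounded. We call the zeros of~$g$
\emph{sonic points}. The entropy condition only allows downward jumps,
which leads to the following definition.

\begin{defi}
A \emph{front} of speed $\mu>1$ is a nonzero solution
$\vp\in L^\infty(\RR)$ of~\eqref{TW} such that $\vp(x)\to0$ as
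$x\to+\infty$ and the sign in~\eqref{branches} is nonincreasing on every
interval free of sonic points. A point of such an interval where the sign
changes is a \emph{shock}. A \emph{bore} is a front with at least one
shock.
\end{defi}

By a \emph{solitary wave} we mean a continuous front with $\vp\leq\mu/2$
that is even about some point and nonincreasing to the right of it. It is
a highest wave if $\max\vp=\mu/2$. Throughout the paper we write
\[
J:=\mu-1\,,
\]
so that the constant solutions of~\eqref{TW} are $0$ and~$J$. Our first
result shows that a highest wave joins the solitary waves to a global
family of bores.

\begin{theorem}\label{T.exist}
There are a highest solitary wave $\vp_H$, of speed $\mu_H\in(1,2)$, and
a connected set $\mathcal B\subset(1,\infty)\times L^1_\loc(\RR)$ of bores
$(\mu,\vp)$ such that $(\mu_H,\vp_H)\in\overline{\mathcal B}$ and
$\mathcal B$ contains a bore of every speed $\mu>\mu_H$.

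Furthermore, every front is either a solitary wave or a bore. There are
no bores with $\mu$ close to~$1$ and no solitary waves with $\mu\geq2$.
\end{theorem}

For speeds above~2 we can classify all the fronts. The threshold is sharp,
as the description below fails for every bore with $\mu<2$
(Remark~\ref{R.weak}).

\begin{theorem}\label{T.strong}
For each $\mu>2$ there is exactly one front $\vp_\mu$, up to
translations. It has no sonic points and a single shock, which we place at
$x=0$. The profile rises monotonically from $J$ to $J+\frac12$ on
$(-\infty,0)$ and falls monotonically from $\frac12$ to~$0$ on
$(0,\infty)$. As $x\to0^\pm$,
\begin{equation}\label{cusp}
\vp_\mu(x)=\vp_\mu(0^\pm)-\sqrt{\frac2\pi}\,|x|^{1/2}
+O\Big(|x|\log\frac1{|x|}\Big)\,.
\end{equation}
\end{theorem}

Thus the height of the foot of the shock, the overshoot behind it and the
coefficient of the cusp are all independent of the strength of the bore.

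Our last result concerns the evolution. A \emph{vanishing viscosity
solution} of~\eqref{W} with datum $v_0$ is a limit in
$C([0,T];L^1_\loc)$ for all~$T$, along a sequence $\eta\to0^+$, of the
solutions of
\begin{equation}\label{Wvisc}
\partial_t v+\partial_x(Lv+v^2)=\eta\,\partial_x^2v\,,\qquad v(\cdot,0)=v_0\,.
\end{equation}

\begin{theorem}\label{T.stable}
There are positive absolute constants $J_0,\delta,c,C$ with the following
property. Let $J\geq J_0$, and let $v_0\in L^\infty(\RR)$ satisfy
\[
\int_\RR e^{|x|/2}\,|v_0-J\one_{x<0}|^2\,dx\leq\delta^2J^2\,,\qquad
\sup_{0<y-x\leq1}\frac{v_0(y)-v_0(x)}{(y-x)^{1/4}}\leq\delta J\,.
\]
Then a vanishing viscosity solution with datum $v_0$ exists. For any such
solution~$v$ there is $x_\infty\in\RR$ such that, with $\mu=J+1$,
\[
\|v(\cdot,t)-\vp_\mu(\cdot-\mu t-x_\infty)\|_{L^2(\RR)}\leq CJe^{-cJt}
\qquad\text{for all }t\geq0\,.
\]
\end{theorem}

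The theorem applies in particular to the Riemann datum $v_0=J\one_{x<0}$.
For the KdV equation such a step produces an expanding train of
oscillations. For the Whitham equation, a large step converges to a single
bore and leaves no radiation behind.

Let us also say what is not proved here. For $\mu<2$ we do not determine
the number of shocks or the profile far behind them, where we expect a
periodic wave train. We expect that $\vp_\mu$ is stable for all $\mu>2$,
but our proof requires $\mu$ to be large.

The existence proof has to overcome two difficulties. Bores do not
bifurcate from the rest state, and their shocks and sonic points are
unknown in number and position, so there is no fixed function space in
which the linearization is well behaved. Moreover, one cannot prescribe
their behavior at~$-\infty$. We therefore solve a viscous problem on a
half-line, treating the boundary value as an unknown and prescribing
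instead the distance from the front to the boundary. This problem has
degree one. The viscous energy identity gives enough compactness to remove
the viscosity and the boundary at the same time, and it does so for whole
continua of solutions.

The limit is analyzed by moving planes. This method was applied to Whitham
solitary waves in~\cite{BEP}. Here we have decay on one side only and no
bound $\vp\leq\mu/2$, and the key point is that a front whose rightmost
singularity is sonic must be symmetric. Theorem~\ref{T.strong} rests on an
identity that restores the maximum principle above the level~$\mu/2$,
followed by a sliding argument of the kind used for bistable convolution
equations~\cite{BFRW}. For Theorem~\ref{T.stable} we use a weighted
relative energy with a shift, in the spirit of~\cite{Leger,KV}. As
$\partial_xL$ has positive order, the pointwise control that this requires
is not automatic. We obtain it from a one-sided H\"older estimate, proved
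by the semiconcavity argument of optimal control~\cite{CS}. Estimates of
this type for weaker dispersion appear in~\cite{MX}.

The paper is organized as follows. Section~\ref{S.lemmas} collects some
properties of the kernel and of fronts, and Section~\ref{S.planes} proves
the dichotomy between solitary waves and bores. In Section~\ref{S.approx}
we construct continua of fronts from viscous approximations.
Theorems~\ref{T.exist} and~\ref{T.strong} are proved in
Section~\ref{S.strong}, and Theorem~\ref{T.stable} in
Section~\ref{S.stab}. Two appendices contain the facts about the evolution
problem that are used there.

\section{Some technical lemmas about fronts}\label{S.lemmas}

We have $Lf=K*f$, and we will use the following results
from~\cite[Section~2]{EW}. The kernel $K$ is even, positive, completely
monotone on $(0,\infty)$ and has integral~1. The function
$K(x)-(2\pi|x|)^{-1/2}$ is smooth near the origin, and
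\begin{equation}\label{Kbounds}
|K^{(j)}(x)|\leq C|x|^{-j-1/2}e^{-3|x|/2}\,,\qquad j=0,1,2\,.
\end{equation}
In particular, $L$ maps $L^\infty$ boundedly into $C^{1/2}$. Finally,
$\lambda\mapsto m(\sqrt\lambda)$ is a Stieltjes function.

Given a front, we always write
\[
h:=L\vp=\vp(\mu-\vp)\,.
\]
The second part of the next lemma adapts the argument for the crest of the
highest wave in~\cite{EW}.

\begin{lemma}\label{L.basic}
Every front satisfies $0<\vp<\mu$. If $x_0$ is a sonic point, then
$g(x)\leq C|x-x_0|^{1/2}$.
\end{lemma}

\begin{proof}
If $\ell:=\operatorname{ess\,inf}\vp$ were negative, we would have
$\ell\leq\inf h\leq\ell(\mu-\ell)<\ell$. Hence $\vp\geq0$, so $h>0$, and
therefore $0<\vp<\mu$.

Let $x_0=0$ be sonic. Then
\begin{align*}
g(x)^2+g(-x)^2&=2h(0)-h(x)-h(-x)\\
&\leq\int_\RR|K(y+x)+K(y-x)-2K(y)|\,g(y)\,dy\,,
\end{align*}
because the second difference of $K$ has mean zero and $|\vp-\mu/2|=g$.
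For $\epsilon>0$, let $A_\epsilon:=\sup_y g(y)(|y|+\epsilon)^{-1/2}$.
By~\eqref{Kbounds}, the integral is at most $CA_\epsilon(|x|+\epsilon)$.
Thus $A_\epsilon^2\leq CA_\epsilon$, and we let $\epsilon\to0$.
\end{proof}

The following identity says that the energy released by the change of
level is dissipated at the shocks.

\begin{lemma}\label{L.energy}
If a front has bounded variation and tends to $J$ at $-\infty$, then its
jumps $j_k>0$ satisfy $\sum_kj_k^3=J^3$.
\end{lemma}

\begin{proof}
Let $f$ have bounded variation and $f(+\infty)=0$, and set
$\mathcal K(x):=\int_{-\infty}^xK$. Then
$Lf(x)=-\int\mathcal K(y-x)\,df(y)$. As $\mathcal K(x)+\mathcal K(-x)=1$,
symmetrization gives
\begin{equation}\label{sym}
\int_\RR Lf\,df=-\tfrac12f(-\infty)^2\,.
\end{equation}
On the other hand, let $\Phi(s):=\mu s^2/2-s^3/3$. The measures
$d\Phi(\vp)$ and $h\,d\vp$ have the same continuous part, and at a shock
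their atoms are $-hj_k-j_k^3/6$ and $-hj_k$, respectively. Hence
\[
-\tfrac12J^2=\int_\RR h\,d\vp=-\Phi(J)+\tfrac16\sum_kj_k^3\,,
\]
and $\Phi(J)=J^2/2+J^3/6$.
\end{proof}

\begin{lemma}\label{L.slow}
There is $\mu_1\in(1,2)$ such that no bore has speed $\mu\leq\mu_1$.
\end{lemma}

\begin{proof}
Let $\mu\leq2$ and write~\eqref{TW} as $\vp^2=J\vp+(\vp-L\vp)$. Let
$\chi$ be a standard cutoff function at scale $R\geq1$, equal to~1 on
$(x-R,x+R)$. Since $K$ is even and has a finite second moment,
$\|\chi-L\chi\|_{L^1}\leq C/R$. Testing the equation with~$\chi$ gives
\[
\int_{x-R}^{x+R}\vp^2\leq C(JR+R^{-1})\,.
\]
Taking $R=J^{-1/2}$ and recalling that $0<\vp<2$, we infer that
$\sup h\to0$ as $J\to0$, uniformly over all fronts. For small~$J$ there
are therefore no sonic points. A shock would then imply $\vp>\mu/2$ on a
half-line, so that $\sup h\geq\mu/2$, which is impossible.
\end{proof}

\section{Solitary waves and bores}\label{S.planes}

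In this section we determine the shape of the forward face of an arbitrary
front.

\begin{prop}\label{P.dichotomy}
Let $\vp$ be a front. Then one of the following holds:
\begin{itemize}
\item[(1)] $\vp$ is a solitary wave, and $\mu<2$.
\item[(2)] $\vp$ has a shock at a point $x_0$, and on $(x_0,\infty)$ one
has $\vp<\mu/2$ and the functions $\vp$ and $h$ are nonincreasing.
\end{itemize}
\end{prop}

\begin{proof}
Let $N(s):=\mu/2-(\mu^2/4-s)^{1/2}$. This function is increasing and
convex, with $N'(0)=1/\mu<1$, and $\vp\geq N(h)$ everywhere. Let
$(x_0,\infty)$, with $x_0\geq-\infty$, be the largest half-line free of
shocks and sonic points. On it, $\vp=N(h)$.

For real $\lambda\geq x_0$ and $x>\lambda$, set
\[
d_\lambda(x):=\vp(2\lambda-x)-\vp(x)\,,\qquad
e_\lambda(x):=h(2\lambda-x)-h(x)\,.
\]
These functions satisfy
\begin{gather}
e_\lambda(x)=\int_\lambda^\infty\big[K(x-y)-K(x+y-2\lambda)\big]
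d_\lambda(y)\,dy\,,\label{reflect}\\
d_\lambda\geq N(h+e_\lambda)-N(h)\geq N'(h)e_\lambda\,.\label{dlower}
\end{gather}
The kernel in~\eqref{reflect} is positive, so the negative part of
$e_\lambda$ obeys
\begin{equation}\label{negpart}
e_\lambda^-(x)\leq\int_\lambda^\infty K(x-y)N'(h(y))\,e_\lambda^-(y)\,dy\,.
\end{equation}
Fix $R>x_0$ and $\theta<1$ such that $N'(h)\leq\theta$ on $(R,\infty)$.
Then~\eqref{negpart} gives $e_\lambda\geq0$ for $\lambda\geq R$. Let
$\lambda_0$ be the infimum of those $\lambda>x_0$ such that
$e_{\lambda'}\geq0$ for all $\lambda'\geq\lambda$. Clearly $h$ and $\vp$
are nonincreasing on $(\lambda_0,\infty)$.

If $\lambda_0=-\infty$, then $\vp$ is continuous and monotone, and its
limit at $-\infty$ is the positive constant solution~$J$. This contradicts
Lemma~\ref{L.energy}. So $\lambda_0$ is finite, and
$e_{\lambda_0},d_{\lambda_0}\geq0$. If $d_{\lambda_0}=0$ almost
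everywhere, then $\vp$ is a solitary wave. Its maximum $M\leq\mu/2$
satisfies $M(\mu-M)=h(\lambda_0)<M$, which gives $\mu<2$.

Assume from now on that $d_{\lambda_0}\neq0$, so that $e_{\lambda_0}>0$ on
$(\lambda_0,\infty)$. We claim that $\lambda_0=x_0$. Otherwise $N'(h)$ is
bounded on a half-line containing $\lambda_0$ in its interior. Given a
small $\epsilon>0$, for $\lambda<\lambda_0$ close to $\lambda_0$ the
function $e_\lambda^-$ vanishes outside
$(\lambda_0-\epsilon,\lambda_0+\epsilon)\cup(R,\infty)$. Then
\eqref{negpart} yields
$\sup e_\lambda^-\leq(\theta+C\sqrt\epsilon)\sup e_\lambda^-$, so
$e_\lambda\geq0$. This contradicts the definition of~$\lambda_0$.

It remains to show that $x_0$ is not sonic, for then it must be a shock.
Take $x_0=\lambda_0=0$ and drop the subscripts. As $|K'|$ is convex on
$(0,\infty)$, \eqref{reflect} implies that
\begin{equation}\label{hopf}
e(x)\geq2x\int_x^\infty|K'(y)|\,d(y)\,dy\,.
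\end{equation}
In particular, $e(x)\geq cx$ for small $x>0$. If $0$ were sonic,
Lemma~\ref{L.basic} and~\eqref{dlower} would give, for small $x>0$,
\[
e(x)=g(x)^2-g(-x)^2\leq Cx\,,\qquad
d(x)\geq\frac{e(x)}{g(x)+g(-x)}\geq c\sqrt x\,.
\]
Inserting the second bound in~\eqref{hopf} we find
$e(x)\geq cx\log(1/x)$, which contradicts the first.
\end{proof}

\begin{remark}\label{R.weak}
A bore with $\mu<2$ has a sonic point to the left of each shock. Otherwise
$\vp>\mu/2$ on a half-line, and $\sup h\geq\mu/2>\mu^2/4$.

Moreover, no bore tends to~$0$ at $-\infty$. If one did, the above argument
applied to $\vp(-x)$ would produce a downward jump of that function, hence
an upward jump of~$\vp$.
\end{remark}

\section{Approximate solutions}\label{S.approx}

Our goal here is the following existence result, where $\mu_1$ is the
number given by Lemma~\ref{L.slow}.

\begin{prop}\label{P.continuum}
For every $\mu_2>\mu_1$ there is a compact connected set
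$\mathcal C\subset[\mu_1,\mu_2]\times L^1_\loc(\RR)$ of fronts that contains
a front of each speed in $[\mu_1,\mu_2]$. All its elements satisfy
$\vp(x)\leq e^{-\gamma x}$ for some fixed $\gamma>0$.
\end{prop}

We fix $\gamma>0$ so small that
\begin{equation}\label{gamma}
\int_\RR K(x)e^{2\gamma x}\,dx+2\gamma<\mu_1\,.
\end{equation}
For $\eta\in(0,1)$ and $\mu\in[\mu_1,\mu_2]$, consider the problem
\begin{equation}\label{half}
\eta\vp'+\mu\vp=L\vp+\vp^2\quad\text{on }(0,\infty)\,,\qquad\vp(0)=b\,,
\end{equation}
where $\vp$ is extended by zero to $x<0$. Let $\mathcal X$ be the space of
continuous functions on $[0,\infty)$ with $e^{\gamma x}\vp(x)\to0$ at
infinity. Its norm is $\|\vp\|_\gamma:=\sup e^{\gamma x}|\vp(x)|$.

The operator $Gf(x):=\eta^{-1}\int_0^xe^{-\mu(x-y)/\eta}f(y)\,dy$ has norm
at most $(\mu-2\gamma)^{-1}$ with respect to $\|\cdot\|_\gamma$ and
$\|\cdot\|_{2\gamma}$. By~\eqref{gamma}, $GL$ is a contraction in both
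norms. Hence, for $\vp\in\mathcal X$, \eqref{half} is equivalent to
\begin{equation}\label{integral}
\vp=\mathcal R\vp^2+b\psi\,,\qquad
\mathcal R:=\sum_{n\geq0}(GL)^nG\,,\qquad
\psi:=\sum_{n\geq0}(GL)^ne^{-\mu x/\eta}\,.
\end{equation}
Here $\psi\geq0$, the operator $\mathcal R$ preserves positivity, and
\begin{equation}\label{Rbound}
\|\mathcal R\vp^2\|_{2\gamma}\leq C\|\vp\|_\gamma^2\,,\qquad
\|\psi\|_{2\gamma}\leq C\,,
\end{equation}
uniformly in $\eta$ and~$\mu$. For fixed $\eta$ the derivative of
$\mathcal R\vp^2$ is bounded too, so $(\mu,\vp)\mapsto\mathcal R\vp^2$ is
completely continuous with values in~$\mathcal X$.

\begin{lemma}\label{L.apriori}
If $\vp\in\mathcal X$ solves~\eqref{half} with $b\geq0$, then
\[
0\leq\vp\leq\frac{3\mu}2\,,\qquad\eta\int_0^\infty(\vp')^2\leq\frac{\mu^3}6\,.
\]
If $b=0$, then $\vp=0$. The last statement remains true if $\vp^2$ is
replaced by $\tau\vp^2$ with $\tau\in[0,1]$.
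\end{lemma}

\begin{proof}
By~\eqref{integral}, $\vp\geq0$. The identity~\eqref{sym} for the extended
function reads as $\int_0^\infty\vp'L\vp=-b\,L\vp(0)$. Multiplying
\eqref{half} by $\vp'$, we obtain
\[
\eta\int_0^\infty(\vp')^2=\frac{\mu b^2}2-\frac{b^3}3-b\,L\vp(0)
\leq\frac{\mu b^2}2-\frac{b^3}3\,.
\]
This gives the integral bound and $b\leq3\mu/2$. It also shows that
$\vp=0$ when $b=0$, whatever the coefficient of~$\vp^2$. Finally, if the
maximum of $\vp$ is attained at an interior point, then $\vp^2\leq\mu\vp$
there.
\end{proof}

We now regard $b$ as an unknown and prescribe the norm of~$\vp$. As $\vp$
is bounded, a large norm means that the wave extends far from the
boundary.

\begin{lemma}\label{L.degree}
For each $\rho>0$ there is a compact connected set of solutions
$(\mu,\vp,b)$ of~\eqref{half} with $b>0$ and $\|\vp\|_\gamma=\rho$ whose
projection on the first component is $[\mu_1,\mu_2]$.
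\end{lemma}

\begin{proof}
For $\rho\geq0$, consider the completely continuous map of
$\mathcal X\times\RR$ given by
\[
T_{\mu,\rho}(\vp,b):=\big(\mathcal R\vp^2+b\psi,\ (b+\rho-\|\vp\|_\gamma)_+\big)\,.
\]
A fixed point solves~\eqref{half} with $b\geq0$. If $b>0$, then
$\|\vp\|_\gamma=\rho$. If $b=0$, then $\vp=0$ by Lemma~\ref{L.apriori}, and
so $\rho=0$. Since also $b\leq3\mu/2$, the fixed points are bounded when
$\rho$ is. The Leray--Schauder degree of $I-T_{\mu,\rho}$ on a large ball is
therefore that of $I-T_{\mu,0}$.

The maps $\big(\tau\mathcal R\vp^2+b\psi,\,\tau(b-\|\vp\|_\gamma)_+\big)$,
with $\tau\in[0,1]$, have the origin as their only fixed point. Indeed, a
fixed point satisfies $\|\vp\|_\gamma\geq\vp(0)=b\geq0$, so $b=0$, and then
$\vp=0$. The same is obviously true of the maps $(\tau b\psi,0)$. Hence the
degree is~1, and the lemma follows from the Leray--Schauder continuation
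theorem~\cite{LS} with $\mu$ as the parameter.
\end{proof}

We take $\rho=1/\eta$ and translate these solutions to the left by
$\gamma^{-1}\log(1/\eta)$. This gives a compact connected set
$\mathcal C_\eta\subset[\mu_1,\mu_2]\times L^1_\loc(\RR)$. By
\eqref{integral} and~\eqref{Rbound}, its elements satisfy
\begin{equation}\label{normal}
\max_xe^{\gamma x}\vp(x)=1\,,\qquad\vp(x)\leq Ce^{-2\gamma x}\,.
\end{equation}

\begin{lemma}\label{L.limit}
Let $\eta_n\to0$ and $(\nu_n,\vp_n)\in\mathcal C_{\eta_n}$. Then a
subsequence converges in $\RR\times L^1_\loc$ to a front $(\mu,\vp)$.
\end{lemma}

\begin{proof}
Set $u_n:=\vp_n-\nu_n/2$ and $F_n:=\nu_n^2/4-L\vp_n$. On any bounded
interval we have, for large~$n$,
\begin{equation}\label{riccati}
\eta_nu_n'=u_n^2-F_n\,.
\end{equation}
The functions $F_n$ are bounded in $C^{1/2}$, so we can assume that
$\nu_n\to\mu$ and that $F_n\to F$ locally uniformly. By
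Lemma~\ref{L.apriori}, $\eta_nu_n'\to0$ in $L^2_\loc$. Thus $F\geq0$ and,
along a subsequence, $|u_n|\to\sqrt F$ almost everywhere.

On a compact interval where $F>0$, \eqref{riccati} shows that $u_n'<0$ at
every zero of~$u_n$ when $n$ is large. So the sign of $u_n$ is
nonincreasing there. By a diagonal argument, we can assume that these
signs converge almost everywhere on $\{F>0\}$. Then $\vp_n$ converges
boundedly almost everywhere to a solution $\vp\leq e^{-\gamma x}$
of~\eqref{TW}, which is nonnegative and satisfies the entropy condition.

Suppose that $\vp=0$, so that $L\vp_n\to0$ locally uniformly and
$F=\mu^2/4$. Let $x_n$ be a point where the maximum in~\eqref{normal} is
attained. As
$e^{-\gamma x_n}=\vp_n(x_n)\leq C\min\{1,e^{-2\gamma x_n}\}$, the sequence
$x_n$ is bounded and $\vp_n(x_n)$ is bounded away from zero. At $x_n$ we
have $\vp_n'=-\gamma\vp_n$, so
\[
\vp_n(x_n)\big(\nu_n-\gamma\eta_n-\vp_n(x_n)\big)=L\vp_n(x_n)\to0\,.
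\]
Hence $\vp_n(x_n)\to\mu$. By the monotonicity of the sign, $u_n>0$ on
$[x_n-1,x_n]$ for large~$n$, which contradicts $\vp=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.continuum}]
By Lemma~\ref{L.limit}, the union of the continua $\mathcal C_{1/n}$,
$n\geq2$, is relatively compact in the metrizable space
$[\mu_1,\mu_2]\times L^1_\loc$. A subsequence of them therefore converges
in the Hausdorff distance. The limit $\mathcal C$ is compact and connected,
projects onto $[\mu_1,\mu_2]$, and consists of fronts bounded
by~$e^{-\gamma x}$.
\end{proof}

\section{Strong bores and the highest wave}\label{S.strong}

Above the level $\mu/2$ the profile is a decreasing function of~$h$, so
the positivity of $K$ no longer gives a comparison principle. When $\mu>2$
we can recover one by changing the kernel.

\begin{lemma}\label{L.resolvent}
Let $\mu>2$. There is a positive function $\widetilde K$ with
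$\int\widetilde K=1/J<1$ such that every bounded solution of~\eqref{TW}
satisfies
\begin{equation}\label{zeq}
z:=J-h=\widetilde K*(\vp-J)^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\beta:=J-1>0$. A nonzero function is Stieltjes if and only if its
reciprocal is a complete Bernstein function~\cite[Theorem~7.3]{SSV}. It
follows that $m/(\beta+m)=(1+\beta/m)^{-1}$ is a Stieltjes function
of~$\xi^2$. As it equals $1/J$ at the origin and vanishes at infinity, it
has the form $\int_{(0,\infty)}(t+\xi^2)^{-1}d\nu(t)$ for a nonzero measure
$\nu\geq0$. So it is the Fourier transform of
\[
\widetilde K(x):=\int\frac{e^{-\sqrt t\,|x|}}{2\sqrt t}\,d\nu(t)>0\,.
\]
By construction $K=\beta\widetilde K+\widetilde K*K$, so
$h=\widetilde K*(\beta\vp+h)$. It only remains to notice that
$\beta\vp+h=J^2-(\vp-J)^2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T.strong}]
A front exists by Proposition~\ref{P.continuum}. Let $\vp$ be any front of
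speed $\mu>2$. By~\eqref{zeq}, $h<J<\mu^2/4$, so there are no sonic
points. By Proposition~\ref{P.dichotomy} there is then exactly one shock,
say at~$0$, and $z$ is nondecreasing on $(0,\infty)$ with limit~$J$.

For $z\in[0,J]$, let $r(z)\in[0,1]$ be defined by $r(\beta+r)=z$. Since
$z=(\vp-1)(\vp-J)$, we have $\vp=J+r(z)$ for $x<0$ and $\vp=1-r(z)$ for
$x>0$. Hence $f:=(\vp-J)^2$ is given by
\[
f=G_-(z):=r(z)^2\quad\text{for }x<0\,,\qquad
f=G_+(z):=(\beta+r(z))^2\quad\text{for }x>0\,.
\]
The functions $G_-<G_+$ are increasing and satisfy
\begin{equation}\label{slopes}
G_-'=\frac{2r}{\beta+2r}<1\,,\qquad G_+'(J)=\frac{2J}{J+1}<J\,.
\end{equation}

\emph{Shape.} By~\eqref{zeq} and~\eqref{slopes}, the number
$Z:=\limsup_{x\to-\infty}z(x)$ satisfies $Z\leq Z/J$. So $z\to0$ and
$\vp\to J$ at $-\infty$. Next, let
\[
\Delta:=\sup\{z(x-\tau)-z(x):\ x\leq0,\ \tau\geq0\}\geq0\,.
\]
We claim that $f(y-\tau)-f(y)\leq\Delta$ for $\tau\geq0$ and almost
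every~$y$. This follows from~\eqref{slopes} if $y<0$, and from monotonicity
if $y>\tau$. If $0<y<\tau$, then
$f(y-\tau)\leq G_-(z(0))+\Delta\leq f(y)+\Delta$. Now~\eqref{zeq} gives
$\Delta\leq\Delta/J$, so $z$ is nondecreasing on~$\RR$.

Thus $\vp$ is monotone on each half-line, and Lemma~\ref{L.energy} gives
$\vp(0^-)-\vp(0^+)=J$. As $\vp(0^-)+\vp(0^+)=\mu$, we conclude that
$\vp(0^+)=\frac12$ and $\vp(0^-)=J+\frac12$.

It follows that $\vp-J\one_{x<0}\in C^{1/2}(\RR)$. By~\eqref{Kbounds}, its
image under $L$ is log-Lipschitz, so
\begin{equation}\label{hexp}
h(x)-h(0)=-J\int_0^xK+O\Big(|x|\log\frac1{|x|}\Big)\,.
\end{equation}
Since $h=\vp(\mu-\vp)$ and $\mu-2\vp(0^\pm)=\pm J$, this
proves~\eqref{cusp}.

\emph{Uniqueness.} The value $z_0:=z(0)=(2J-1)/4$ is the same for all
fronts. By~\eqref{hexp} and monotonicity, $z-z_0$ has the sign of~$x$. So
$z$ solves the translation invariant equation $z=\widetilde K*\Gamma(z)$,
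where $\Gamma$ is the strictly increasing function that equals $G_-$ on
$[0,z_0)$ and $G_+$ on $[z_0,J]$. By~\eqref{slopes}, there are
$\epsilon>0$ and $\theta<1$ such that $\Gamma$ is $\theta J$-Lipschitz on
$[0,\epsilon]$ and on $[J-\epsilon,J]$.

Let $z_1,z_2$ correspond to two fronts with their shocks at~$0$, and set
$z_1^\tau:=z_1(\cdot+\tau)$ for $\tau\geq0$. Choose $R$ such that
$z_2<\epsilon$ on $(-\infty,-R)$ and $z_1>J-\epsilon$ on $(R,\infty)$.
Suppose that $z_1^\tau\geq z_2$ on $[-R,R]$. At any point where
$z_2>z_1^\tau$, both values then lie in the same one of the above two
intervals. Hence
\[
\sup\,(z_2-z_1^\tau)_+\leq\theta\sup\,(z_2-z_1^\tau)_+\,,
\]
so $z_1^\tau\geq z_2$ on~$\RR$. This applies to all large~$\tau$, because
$z_2<J$. Let $\tau_0\geq0$ be the least $\tau$ with $z_1^\tau\geq z_2$. If
$\tau_0>0$, then $z_1^{\tau_0}(0)>z_2(0)$, and the positivity of
$\widetilde K$ gives $z_1^{\tau_0}>z_2$ everywhere. The inequality then
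persists on $[-R,R]$, and hence on~$\RR$, for slightly smaller~$\tau$. So
$\tau_0=0$, that is, $z_1\geq z_2$. By symmetry, $z_1=z_2$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{T.exist}]
The second paragraph of the statement is contained in
Proposition~\ref{P.dichotomy} and Lemma~\ref{L.slow}.

Let $\mathcal C$ be the continuum given by Proposition~\ref{P.continuum}
with $\mu_2=3$. The solitary waves in $\mathcal C$ are characterized by the
inequality $\vp\leq\mu/2$, so they form a closed set~$\mathcal S$. This set
contains the fronts of speed $\mu_1$ and none of speed~3. Let
$\mathcal B_0$ be a component of $\mathcal C\setminus\mathcal S$ that
contains a point $(3,\vp_3(\cdot-x_1))$. In a continuum, the closure of any
component of a proper open subset meets the complement of that subset.
Hence there are bores $(\nu_n,\phi_n)\in\mathcal B_0$ converging to a
solitary wave $(\mu_H,\vp_H)$.

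Suppose that $\max\vp_H<\mu_H/2$, and let $R$ be large. Since
$L\phi_n\to L\vp_H$ locally uniformly, $\phi_n$ has no sonic points in
$[-R-1,R]$ for large~$n$. It has no shock in $[-R,R]$ either, as this would
give $\phi_n>\nu_n/2$ on $[-R-1,-R)$. The bound $\phi_n\leq e^{-\gamma x}$
excludes shocks in $(R,\infty)$. By Proposition~\ref{P.dichotomy}, $\phi_n$
is nonincreasing on $(-R,\infty)$. Letting $n\to\infty$ and then
$R\to\infty$, we find that $\vp_H$ is monotone on~$\RR$, which is absurd.
So $\vp_H$ is a highest wave.

Finally, the map $\mu\mapsto\vp_\mu$ is continuous from $(2,\infty)$ to
$L^1_\loc$. Indeed, if $\nu_n\to\mu>2$, a subsequence of $L\vp_{\nu_n}$
converges locally uniformly, and then $\vp_{\nu_n}$ converges on each
half-line by~\eqref{branches}. The limit is a solution of~\eqref{TW} with a
single shock at~$0$. On $(0,\infty)$ it is monotone and takes values in
$[0,\frac12]$, so it tends to the constant solution~$0$. By uniqueness, it
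is~$\vp_\mu$. Therefore
\[
\mathcal B:=\mathcal B_0\cup\{(\mu,\vp_\mu(\cdot-x_1)):\ \mu>2\}
\]
is connected. Its speeds form an unbounded interval with $\mu_H$ in its
closure.
\end{proof}

In the next section we will need a bound that is uniform in the strength
of the bore. From now on, $\vp_\mu'$ denotes the derivative away from the
shock.

\begin{lemma}\label{L.derivative}
If $J$ is large enough, then $|\vp_\mu'(x)|\leq C|x|^{-1/2}e^{-|x|}$, with
$C$ independent of~$J$.
\end{lemma}

\begin{proof}
Since $\vp=\vp_\mu$ has bounded variation, $h$ is absolutely continuous.
As $|\mu-2\vp|\geq J-1$, so is $\vp$ on each half-line, and
\[
(\mu-2\vp)\vp'=h'=-JK+K*\vp'\,.
\]
For $J\geq2$ this gives $|\vp'|\leq2K+(J-1)^{-1}K*|\vp'|$. The function
$k(x):=|x|^{-1/2}e^{-|x|}$ satisfies $K\leq Ck$ and $K*k\leq Ck$. As
$\vp'\in L^1$, the lemma follows by iteration.
\end{proof}

\section{Stability}\label{S.stab}

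In this section $J$ is large, $\vp:=\vp_\mu$, and the constants do not
depend on~$J$ unless otherwise indicated. We use two facts about the
evolution, whose proofs are given in the appendices. To state them, we
introduce the symmetric bilinear form
\[
B_a(f_1,f_2):=-\iint\big(a(x)-a(y)\big)K'(x-y)f_1(x)f_2(y)\,dx\,dy\,.
\]
For smooth functions it equals
$-\int a\,(f_1\,\partial_xLf_2+f_2\,\partial_xLf_1)$. If $a$ is Lipschitz
and compactly supported, it makes sense for all bounded $f_1,f_2$.

\begin{prop}\label{P.viscosity}
Let $v_0\in L^\infty$ satisfy $v_0-J\one_{x<0}\in L^2$ and
$v_0(y)-v_0(x)\leq A(y-x)^{1/4}$ for $0<y-x\leq1$. Then a vanishing
viscosity solution exists. Any such solution $v$ is a weak solution
of~\eqref{W}, and $v-J\one_{x<0}$ is bounded in $L^2\cap L^\infty$ on
bounded time intervals. Moreover, with
$M(t):=\sup_{t'\leq t}\|v(\cdot,t')\|_{L^\infty}$,
\begin{equation}\label{onesided}
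v(y,t)-v(x,t)\leq C\big(A+\sqrt{M(t)}\big)(y-x)^{1/4}
\qquad\text{for }0<y-x\leq1\,,
\end{equation}
and for every Lipschitz function $a(x,t)\geq0$ with compact support in~$x$,
\begin{equation}\label{localenergy}
\frac d{dt}\int av^2\,dx\leq\int\Big(a_tv^2+\frac43a_xv^3\Big)dx+B_a(v,v)\,.
\end{equation}
\end{prop}

Differential inequalities are understood in the integrated sense, between
any two times. By~\eqref{onesided}, $v(\cdot,t)$ has one-sided limits
everywhere and only jumps downwards. Let $X(t)$ be a Filippov solution of
$\dot X=2v(X,t)$ with $X(0)=0$, and set $v_\pm:=v(X^\pm,t)$. For almost
every~$t$ we have $2v_+\leq\dot X\leq2v_-$, and the Rankine--Hugoniot
condition gives $(v_--v_+)(\dot X-v_+-v_-)=0$. In either case,
$\dot X=v_++v_-$. We define
\[
w(y,t):=v(X(t)+y,t)-\vp(y)\,,\qquad w_\pm:=w(0^\pm,t)\,.
\]
By Theorem~\ref{T.strong},
\begin{equation}\label{traces}
\sigma:=\dot X-\mu=w_++w_-\,,\qquad w_+-w_-\leq J\,.
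\end{equation}

\begin{lemma}\label{L.relative}
Let $a(y)>0$ be locally absolutely continuous, with
\begin{equation}\label{weightclass}
|(\log a)'(y)|\leq\max\{1,|y|^{-1/2}\}\,.
\end{equation}
Then
\begin{equation}\label{Bbound}
|B_a(w,w)|\leq C\int(1+|y|^{-1/2})\,aw^2\,dy\,.
\end{equation}
If $E(t):=\int aw^2\,dy$ is finite at $t=0$, then it is bounded on bounded
time intervals and
\begin{multline}\label{relative}
\dot E\leq\int a'\Big(2\vp-\mu-\sigma+\frac43w\Big)w^2\,dy
-2\int a\vp'\,(w^2-\sigma w)\,dy\\
+B_a(w,w)-\frac J3\,a(0)\,(w_+^2+w_-^2)\,.
\end{multline}
\end{lemma}

The first term on the right reflects the fact that perturbations are swept
into the shock from both sides, at a speed close to~$J$. We choose the
weight so that this term dominates the next two.

\begin{proof}[\bf Proof of Theorem~\ref{T.stable}]
Let $\kappa\in(0,\frac12)$ be a small absolute constant. We will choose
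first~$\kappa$, then $\delta\leq\kappa$, and finally~$J_0$. Set
\[
\omega(y):=(1+|y|^{-1/2})e^{|y|/2}\,,\qquad
a(y):=1+\kappa\int_0^{|y|}\omega\,,
\]
and
\[
D:=\int\omega w^2\,dy\,,\qquad s:=|w_+|+|w_-|\,.
\]
Since $2\kappa e^{|y|/2}\leq a\leq Ce^{|y|/2}$, the weight
satisfies~\eqref{weightclass}, and
\begin{equation}\label{ED}
E\leq CD\,,\qquad D\leq\kappa^{-1}E+C\|w\|_{L^\infty}^2\,.
\end{equation}
Here and below, $C$ is independent of $\kappa$ until the latter is fixed.
By Lemma~\ref{L.derivative} and the hypothesis on~$v_0$, we have
$E(0)\leq C(\delta^2J^2+1)\leq\frac12\kappa^2J^2$. Assume that
$E\leq\kappa^2J^2$ on some interval $[0,T]$.

\emph{Pointwise bounds.} Let
\[
\Lambda:=C\big(\delta J+\sqrt{M(T)}\big)+\tfrac12\,,\qquad
\theta:=\kappa J+\Lambda\,,
\]
with $C$ as in~\eqref{onesided}. The oscillation of $\vp$ on each half-line
is~$\frac12$, so $w(y')-w(y)\leq\Lambda$ whenever $y<y'\leq y+1$ lie on the
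same side of the origin. Also, the average of $|w|$ over any unit interval
is at most~$\kappa J$. Comparing $w(y)$ with its averages over $(y,y+1)$
and $(y-1,y)$, or with the trace at~$0$ when $|y|<1$, we obtain
\begin{align*}
-\theta\leq w(y)&\leq\theta+\max\{w_+,0\}&&\text{for }y>0\,,\\
-\theta+\min\{w_-,0\}\leq w(y)&\leq\theta&&\text{for }y<0\,.
\end{align*}
Together with~\eqref{traces}, this gives $|w_\pm|\leq J+\theta$ and
$|w|\leq J+2\theta$. Hence
\[
M(T)\leq2J+C\big(\kappa J+\sqrt{M(T)}+1\big)\,.
\]
For small $\kappa$ and large~$J$ it follows that $M(T)\leq3J$ and
$\theta\leq J/8$. In view of~\eqref{ED}, on $[0,T]$ we have
\begin{equation}\label{pointwise}
|w|\leq\frac J8+s\,,\qquad D\leq CJ^2\,.
\end{equation}

\emph{Decay.} By Theorem~\ref{T.strong},
$a'(2\vp-\mu)\leq-\kappa(J-1)\omega$. Since $|\sigma|\leq s$,
\eqref{pointwise} shows that the first integral in~\eqref{relative} is at
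most
\[
\kappa D\Big(-\frac{3J}4+3s\Big)
\leq-\frac{\kappa J}2D+\frac{9\kappa D}Js^2
\leq-\frac{\kappa J}2D+C\kappa Js^2\,.
\]
By Lemma~\ref{L.derivative}, $a|\vp'|\leq C\omega$ and
$\int a|\vp'|\leq C$. So the second integral is bounded by $C(D+s^2)$.
By~\eqref{Bbound}, $|B_a(w,w)|\leq CD$. The last term is at most $-Js^2/6$.
Altogether,
\[
\dot E\leq-\Big(\frac{\kappa J}2-C\Big)D-\Big(\frac J6-C\kappa J-C\Big)s^2\,.
\]
We now fix $\kappa$ small and then $J_0$ large, and conclude that
\begin{equation}\label{decay}
\dot E\leq-cJ(E+s^2)\qquad\text{on }[0,T]\,.
\end{equation}
In particular, $E\leq\frac12\kappa^2J^2$ on $[0,T]$. The right-hand side
of~\eqref{relative} is bounded on bounded time intervals, so $E$ can only
increase at a locally bounded rate. A continuity argument then shows
that~\eqref{decay} holds for all times.

Thus $E(t)\leq J^2e^{-cJt}$ and $\int_t^\infty s^2\leq CJe^{-cJt}$.
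Applying the Cauchy--Schwarz inequality on consecutive intervals of length
$1/J$, we get $\int_t^\infty|\sigma|\leq Ce^{-cJt/2}$. So there is
$x_\infty$ such that $|X(t)-\mu t-x_\infty|\leq Ce^{-cJt/2}$. As
$\|\vp(\cdot+\ell)-\vp\|_{L^2}\leq CJ|\ell|^{1/2}$, the theorem follows
with a smaller constant~$c$.
\end{proof}

\appendix

\section{Vanishing viscosity solutions}

\begin{proof}[Proof of Proposition~\ref{P.viscosity}]
Let $\eta\in(0,1)$. By Duhamel's formula, \eqref{Wvisc} has a unique local
solution with $v-J\one_{x<0}\in L^2\cap L^\infty$. It is smooth for $t>0$
and can be continued as long as it is bounded. Let $S$ be a smooth function
that agrees with $J\one_{x<0}$ for $|x|>1$. As $\partial_xL$ is
skew-symmetric,
\[
\frac d{dt}\|v-S\|_{L^2}^2\leq C_J\big(1+\|v-S\|_{L^2}^2\big)\,.
\]
So $\|v-S\|_{L^2}$ is bounded on bounded time intervals, uniformly
in~$\eta$.

\emph{The one-sided estimate.} There is a function $V$ with $V_x=v$ and
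\[
V_t+V_x^2+p=\eta V_{xx}\,,\qquad p:=Lv\,.
\]
We regard $p$ as a given potential. Up to time~$t$, its $C^{1/2}$ norm
in~$x$ is at most $CM$, where $M:=M(t)$. For $0<\tau\leq t$, the control
representation of~$V$ (see~\cite{FSo}) reads as
\begin{equation}\label{control}
V(x,t)=\inf_\alpha\,\mathbb E\bigg[V(Y_\tau,t-\tau)
+\int_0^\tau\Big(\frac{\alpha_r^2}4-p(Y_r,t-r)\Big)dr\bigg]\,.
\end{equation}
Here $Y_r=x-\int_0^r\alpha+\sqrt{2\eta}\,W_r$, the process $W$ is a
Brownian motion, and $\alpha$ ranges over the bounded adapted controls.

Let $0<\ell\leq1$ and $\tau:=\ell^{3/4}M^{-1/2}$. If $\tau\leq t$, take an
almost optimal control $\alpha$ for the point~$x$ and use the controls
$\alpha\pm\ell/\tau$ for the points $x\pm\ell$. The new paths end at
$Y_\tau$ and stay within distance $\ell$ of~$Y$, so
\[
V(x+\ell,t)+V(x-\ell,t)-2V(x,t)\leq\frac{\ell^2}{2\tau}+C\tau M\ell^{1/2}\,.
\]
If $\tau>t$, we apply~\eqref{control} down to time zero with the same
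control for the three points. This gives the same bound with
$\ell^2/(2\tau)$ replaced by $A\ell^{5/4}$. In both cases, the second
difference is at most $A_1\ell^{5/4}$, where $A_1:=C(A+\sqrt M)$.

Summing this bound over the scales $2^{-k}\ell$, $k\geq1$, we get
\[
v(x+\ell,t)-CA_1\ell^{1/4}\leq\frac{V(x+\ell,t)-V(x,t)}\ell
\leq v(x,t)+CA_1\ell^{1/4}
\]
whenever $V(\cdot,t)$ is differentiable at $x$ and $x+\ell$. This
is~\eqref{onesided} for the viscous solution.

\emph{Passage to the limit.} Comparing $v(x,t)$ with its averages over
$(x-1,x)$ and $(x,x+1)$, we find that $M(t)\leq C_{T,v_0}+C\sqrt{M(t)}$ for
$t\leq T$. Hence the viscous solutions are global, and they are bounded on
$\RR\times[0,T]$ uniformly in~$\eta$. Then~\eqref{onesided} gives
\[
\int_{-R}^R|v(x+\ell,t)-v(x,t)|\,dx\leq C_{R,T,v_0}\,\ell^{1/4}\,,
\]
and the equation bounds $v_t$ in $W^{-2,\infty}$. So the viscous solutions
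are relatively compact in $C([0,T];L^1_\loc)$. They
satisfy~\eqref{localenergy} up to the term $\eta\int a_{xx}v^2$ when $a$ is
smooth. Any limit is therefore a weak solution that
satisfies~\eqref{localenergy}, first for smooth $a$ and then, by
approximation, for Lipschitz~$a$.

Along the sequence, $p$ and (after normalization) $V$ converge locally
uniformly. The limit $V$ is thus a Lipschitz viscosity solution of
$V_t+V_x^2+p=0$, with $p=Lv$ bounded and uniformly continuous on
$\RR\times[0,T]$. By uniqueness for this equation, \eqref{control} holds
with $\eta=0$. Repeating the argument above, we obtain~\eqref{onesided} for
a representative of the limit, with $M(t)$ now computed from the limit
itself.
\end{proof}

\section{The relative energy inequality}

\begin{proof}[Proof of Lemma~\ref{L.relative}]
By~\eqref{weightclass}, $|a(y')/a(y)-1|$ is at most
$C(1+|y|^{-1/2})|y-y'|$ if $|y-y'|\leq1$, and at most $Ce^{|y-y'|}$
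otherwise. Hence~\eqref{Kbounds} gives
\[
\int|a(y)-a(y')|\,|K'(y-y')|\,dy'\leq C(1+|y|^{-1/2})\,a(y)\,,
\]
and~\eqref{Bbound} follows from $2|w(y)w(y')|\leq w(y)^2+w(y')^2$.

To prove~\eqref{relative}, assume first that $a\geq0$ is Lipschitz and
compactly supported. We work in the variable $y=x-X(t)$ and set
\[
q(v):=v^2-\dot Xv\,,\qquad Q(v):=\tfrac43v^3-\dot Xv^2\,.
\]
Since $\dot X=v_++v_-$, we have $q(v_+)=q(v_-)=-v_+v_-$ and
$Q(v_+)-Q(v_-)=-\frac13(v_--v_+)^3$.

We apply~\eqref{localenergy} with the weight $a(y)\min\{1,|y|/\epsilon\}$.
By~\eqref{Kbounds}, the cutoff changes $B_a(v,v)$ by $O(\sqrt\epsilon)$.
Letting $\epsilon\to0$,
\[
\frac d{dt}\int av^2\leq\int a'Q(v)-\frac{a(0)}3(v_--v_+)^3+B_a(v,v)\,.
\]
Testing~\eqref{W} with mollifications of $a\vp$, we also get
\[
\frac d{dt}\int a\vp v=\int\big(q(v)+Lv\big)\,d(a\vp)\,.
\]
The integrand is continuous at $y=0$, where the measure has its only atom.
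We combine these relations using $E=\int av^2-2\int a\vp v+\int a\vp^2$.

Since $\int Lv\,d(a\vp)=B_a(\vp,v)+\int avh'$ and
$B_a(\vp,\vp)=-2\int a\vp h'$, the nonlocal terms add up to
\begin{equation}\label{nonlocal}
B_a(w,w)-2\int awh'=B_a(w,w)-2\int a\vp'(\mu-2\vp)w\,.
\end{equation}
For the local terms we use the identity
\[
Q(v)-2\vp q(v)=(2\vp-\dot X)w^2+\tfrac43w^3+P(\vp)\,,
\]
where $P(u):=Q(u)-2uq(u)$ satisfies $P'=-2q$. After integrating
$\int a'P(\vp)$ by parts on each half-line, they add up to
\begin{equation}\label{local}
\int a'\Big(2\vp-\dot X+\frac43w\Big)w^2
-2\int a\vp'\big(q(v)-q(\vp)\big)+a(0)\,\mathcal D\,,
\end{equation}
where
\[
\mathcal D:=-2\int_{\vp(0^+)}^{\vp(0^-)}(u-v_+)(u-v_-)\,du
-\frac13(v_--v_+)^3\,.
\]
As $v_\pm=\frac\mu2\mp\frac J2+w_\pm$, a direct computation
and~\eqref{traces} give
\[
\mathcal D=-J(w_+^2+w_-^2)+\frac13(w_+-w_-)^3\leq-\frac J3(w_+^2+w_-^2)\,.
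\]
Moreover, $q(v)-q(\vp)+(\mu-2\vp)w=w^2-\sigma w$. Adding~\eqref{nonlocal}
and~\eqref{local}, we arrive at~\eqref{relative}.

Since $w$ is bounded in $L^2\cap L^\infty$ on bounded time intervals,
\eqref{relative} extends by approximation to bounded weights
satisfying~\eqref{weightclass}. For a general weight, we apply it to
$\min\{a,n\}$. The corresponding energies satisfy
$\dot E_n\leq C_{T,v_0}(E_n+1)$ on $[0,T]$, with a constant independent
of~$n$. So $E$ is bounded on $[0,T]$, and~\eqref{relative} follows by
dominated convergence.
\end{proof}

\end{document}
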